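# Ladner's theorem over the reals and compactness for machine constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Ladner's theorem in the unrestricted Blum–Shub–Smale model over the reals: if $\mathrm P_{\mathbb R}\ne\mathrm{NP}_{\mathbb R}$, then some problem in $\mathrm{NP}_{\mathbb R}$ is neither in $\mathrm P_{\mathbb R}$ nor $\mathrm{NP}_{\mathbb R}$-complete. The main step is the unconditional equality $\mathrm P_{\mathbb R}/\mathrm{const}=\mathrm P_{\mathbb R}$. Both statements have been open since the 1990s. We also show that the P versus NP question has the same answer over all real closed fields containing the computable reals, and that the polynomial-time degrees in $\mathrm{NP}_{\mathbb R}$ are dense.

## 1. Introduction

Ladner [10] proved that if $\mathrm P\neq\mathrm{NP}$, then NP contains problems that are neither in P nor NP-complete. His proof diagonalizes against a countable list of machines. A real machine in the sense of Blum, Shub and Smale (BSS) [4] may use finitely many arbitrary real constants, so there is no such list over $\mathbb R$.

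One can try to defeat each program for all values of its constants at once. This fails if the program can be made correct up to every input length by changing the constants. Michaux [14] introduced the corresponding class. A problem is in $\mathrm P_{\mathbb R}/\mathrm{const}$ if there is one polynomial-time program $M$, with $k$ slots for constants, such that for every $n$ some $c_n\in\mathbb R^k$ makes $M$ correct on all inputs of length at most $n$.

### Previous results

- Malajovich and Meer [11] proved Ladner's theorem over $\mathbb C$.
- Ben-David, Meer and Michaux [2] obtained intermediate problems over $\mathbb R$ under the stronger, nonuniform hypothesis $\mathrm{NP}_{\mathbb R}\not\subseteq\mathrm P_{\mathbb R}/\mathrm{poly}$. Their analysis, continued in [6, 12], identifies $\mathrm P_{\mathbb R}/\mathrm{const}$ as the obstacle to the uniform theorem.
- Chapuis and Koiran [6] proved $\mathrm{PAR}_{\mathbb R}/\mathrm{const}=\mathrm{PAR}_{\mathbb R}$ for parallel polynomial time. They also proved $\mathrm P/\mathrm{const}=\mathrm P$ and Ladner's theorem for the reals without multiplication.
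- Meer [12] proved Ladner's theorem for real machines whose use of constants is restricted.
- Michaux [14] showed that $\mathrm P_{\mathbb R}=\mathrm{NP}_{\mathbb R}$ implies $\mathrm P=\mathrm{NP}$ over real closed extensions of $\mathbb R$. The converse was not known.

Chapuis and Koiran left three questions open. Does Ladner's theorem hold over $\mathbb R$? Is $\mathrm P_{\mathbb R}/\mathrm{const}=\mathrm P_{\mathbb R}$? Is the answer to P versus NP the same in every real closed field? In 2025, Meer and Wurm [13, §4] proved a Ladner theorem for the discrete class $\exists\mathbb R$ and recorded that the problem over $\mathbb R$ was still open.

### New results

We answer the first two questions in full. We answer the third for all fields containing the computable reals.

Let FEAS be the problem of deciding whether a multivariate polynomial of degree at most four has a zero. For a problem $B$ and a set $S$ of lengths, put $B|S=\{x\in B:|x|\in S\}$. A problem is *effective* if a parameter-free first-order definition of its instances of length $n$ can be computed from $n$. For example, FEAS is effective.

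**Theorem 1 (compactness).** $\mathrm P_{\mathbb R}/\mathrm{const}=\mathrm P_{\mathbb R}$. Moreover, every effective problem in this class is decided in polynomial time by a machine whose constants are computable reals.

**Theorem 2 (Ladner's theorem).** Suppose $\mathrm P_{\mathbb R}\ne\mathrm{NP}_{\mathbb R}$. There is a set $S\subseteq\mathbb N$, with $\{1^n:n\in S\}$ in classical P, such that:

1. $\mathrm{FEAS}|S$ is in $\mathrm{NP}_{\mathbb R}$, with a constant-free verifier;
2. $\mathrm{FEAS}|S$ is not in $\mathrm P_{\mathbb R}$;
3. $\mathrm{FEAS}|S$ is not $\mathrm{NP}_{\mathbb R}$-complete, even under polynomial-time Turing reductions with arbitrary constants.

The same $S$ has these properties over every real closed field.

**Theorem 3 (transfer).** The following are equivalent.

- (a) $\mathrm P_K=\mathrm{NP}_K$ for some real closed field $K$.
- (b) FEAS is decided over $\mathbb R$ in polynomial time by a machine with computable constants.
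- (c) $\mathrm P_K=\mathrm{NP}_K$ for every real closed field $K$ containing the field of computable reals.
- (d) $\mathrm P_{\mathbb R}=\mathrm{NP}_{\mathbb R}$.

Write $\le_T$ for polynomial-time Turing reducibility with constants. A problem is *decidable in bounded time* if some machine decides it in time bounded by a function of the input length. Every problem in $\mathrm{NP}_{\mathbb R}$ has this property.

**Theorem 4 (density).** Let $A<_TB$ be problems over $\mathbb R$, with $B$ decidable in bounded time. There are problems $C_X$, for $X\subseteq\mathbb N$, such that $A\le_TC_X\le_TB$ and
$$C_X\le_TC_Y\iff X\setminus Y\text{ is finite}.$$
If $A,B\in\mathrm{NP}_{\mathbb R}$, then every $C_X$ is in $\mathrm{NP}_{\mathbb R}$.

In particular, continuum many pairwise incomparable degrees lie strictly between $A$ and $B$.

### Method

We use the topological view of algebraic computation developed by Neumann and Pauly [15, §§3.4, 6, 7]. Their idea is that the algebraic content of exact tests stabilizes, because chains of varieties or prime ideals are finite. What remains consists of open conditions, which finite precision can verify. To pass from approximate to exact computation, they store a sequence of rational approximations in a machine constant.

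We apply this idea to the constants of a machine instead of its inputs. The sets of constants that work up to length $n$ form a decreasing sequence. Once their dimension has stabilized, they all have nonempty interior in one chart (Lemma 5). A finite string of digits therefore specifies a working constant for each $n$.

These strings may be much too long to read in polynomial time. The new device, Lemma 6, uses a string without reading it: the machine computes with a real number whose expansion begins with that string. We distribute the strings alternately over two tuples of reals. While one tuple is in use, the obsolete string is shifted out of the other.

The simulation of algebraic constants in Lemma 7 is a version with parameters of a standard technique; compare [3, Ch. 7] and [6]. The gap construction in Section 5 follows [10, 17, 11, 2], and it was known that an equality such as Theorem 1 would make it applicable. We give full proofs of both. Theorem 4 is proved by Baire category, independently of Theorem 1.

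## 2. Preliminaries

Let $K$ be a real closed field. A *problem* is a subset of $K^\infty=\bigsqcup_{n\ge1}K^n$. Its *slices* are its intersections with the spaces $K^n$. We write $|x|$ for the length of $x$, and
$$A\oplus B=\{(0,x):x\in A\}\cup\{(1,x):x\in B\}.$$

Machines are BSS machines over $K$ [3, 4]. They have finitely many constants and perform field operations and order tests at unit cost. We set $x/0=0$, which is harmless because a machine can test for zero before dividing. A machine is *constant-free* if its only constants are $0$ and $1$. It is *correct for $B$ on a set $J$ of lengths* if it decides membership in $B$ correctly for all $x$ with $|x|\in J$.

A *program* $M$ is a machine whose constants other than $0,1$ have been replaced by variables. We write $M(c)$ for the machine obtained by substituting $c\in K^k$. A *clocked program* has a built-in polynomial time limit, valid for all $c$, and rejects if the limit is reached. Fix an effective enumeration $M_0,M_1,\dots$ of the clocked programs. Every polynomial-time decision machine over $K$ is equivalent to some $M_e(c)$.

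We use the following standard facts. "Definable" refers to the language of ordered fields.

**(F1) Tarski's theorem** [5]. The theory of real closed fields has effective quantifier elimination. It is complete and decidable, and every inclusion of real closed fields is elementary. Sets definable over $\mathbb R$ with parameters are semialgebraic.

**(F2) Unfolding computations.** From a clocked program $M$ and a length $n$ one can compute a parameter-free formula $\mathrm{Acc}_{M,n}(c,x)$. In every real closed field it says that $M(c)$ accepts the input $x$ of length $n$. It is the disjunction over the finitely many accepting paths. In the same way, acceptance over $\mathbb R$ is a semialgebraic condition on $(c,x)$ when $M$ has an oracle with semialgebraic slices. A problem decidable in bounded time has semialgebraic slices.

**(F3) Cells and dimension** [5, §§2.3, 2.8]. Every semialgebraic set is a finite disjoint union of cells, each semialgebraically homeomorphic to some $(0,1)^d$. Here $(0,1)^0$ is a point. If the set is definable without parameters, the cells and homeomorphisms can be chosen so too, by decomposing over the real algebraic numbers. Dimension is monotone and invariant under semialgebraic homeomorphisms. The dimension of a finite union is the maximum of the dimensions. A semialgebraic subset of $\mathbb R^d$ has dimension $d$ exactly when it has nonempty interior.

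**(F4) Completeness** [4], [3, Ch. 5]. Over every real closed field $K$, FEAS is $\mathrm{NP}_K$-complete and has a constant-free verifier.

An effective problem is given by a computable sequence of parameter-free formulas $\beta_n(x_1,\dots,x_n)$, so it makes sense over every $K$. It has a constant-free decider: compute a quantifier-free equivalent of $\beta_n$ and evaluate it. This decider has a computable time bound independent of $K$.

Finally, any $S\subseteq\mathbb N$ can be stored in the real constant
$$\sigma_S=\sum_{m\in S}4^{-m-1}.$$
By extracting base-four digits, a machine finds $S\cap[0,n]$ with $O(n)$ arithmetic operations and tests. If $S$ is decidable, then $\sigma_S$ is computable.

## 3. Compactness

### 3.1 One chart for all lengths

**Lemma 5.** Let $G_1\supseteq G_2\supseteq\cdots$ be nonempty semialgebraic subsets of $\mathbb R^k$. There are $d\le k$ and a semialgebraic map $\varphi:(0,1)^d\to\mathbb R^k$ such that $\varphi^{-1}(G_n)$ has nonempty interior in $\mathbb R^d$ for every $n$. If each $G_n$ is definable without parameters, then $\varphi$ can be chosen definable without parameters.

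*Proof.* The dimensions of the $G_n$ are nonincreasing, so they equal some $d$ for all $n\ge n_0$. Decompose $G_{n_0}$ into finitely many cells. For each $n\ge n_0$, some cell meets $G_n$ in dimension $d$. One cell $C$ does so for infinitely many $n$.

Since the sequence decreases, $\dim(C\cap G_n)\ge d$ for every $n$. Since $C\subseteq G_{n_0}$, we have $\dim C=d$. Let $\varphi:(0,1)^d\to C$ be a homeomorphism given by (F3). Then $\varphi^{-1}(G_n)$ has dimension $d$, and hence nonempty interior. ∎

### 3.2 Selecting points in linear time

The sets in the next lemma may have empty intersection and may shrink arbitrarily fast.

**Lemma 6.** Let $U_1\supseteq U_2\supseteq\cdots$ be subsets of $(0,1)^d$ with nonempty interior. There is a machine with at most $2d+1$ real constants that, given $n$, outputs a point of $U_n$ using $O(n)$ arithmetic operations and tests.

If parameter-free formulas defining the $U_n$ can be computed from $n$, the constants can be chosen computable.

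*Proof.* The case $d=0$ is trivial, so let $d\ge1$.

A *block* is a tuple $W=(w_1,\dots,w_d)$ of binary words of a common length $\ell(W)$, each ending in $01$. Put
$$\operatorname{box}(W)=\prod_{r=1}^d\bigl[\,0.w_r,\ 0.w_r+2^{-\ell(W)}\bigr].$$
Every subset of $(0,1)^d$ with nonempty interior contains the box of some block.

Set $b_1=1$. Recursively choose blocks $W_j$ and integers $b_{j+1}$ such that
$$\operatorname{box}(W_j)\subseteq U_{b_j},\qquad b_{j+1}=b_j+\ell(W_j).\tag{1}$$
Concatenating coordinatewise, define points of $(0,1)^d$ by the binary expansions
$$z_j=0.W_jW_{j+2}W_{j+4}\cdots\qquad(j\ge1).$$
No coordinate has an eventually constant expansion, because all the words end in $01$.

Let $s$ act on each coordinate $t$ by $t\mapsto2t$ if $2t<1$, and by $t\mapsto2t-1$ otherwise. On these expansions, $s$ deletes the first digit. Thus (1) gives
$$z_j\in U_{b_j},\qquad s^{\,b_{j+1}-b_j}(z_j)=z_{j+2}.\tag{2}$$

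Let $E=\{b_1,b_2,\dots\}$. The constants of the machine are $\sigma_E$ and the coordinates of $z_1$ and $z_2$. On input $n$, it runs the following procedure.

```
(u, v) := (z_1, z_2)
for m = 1, ..., n-1:
    if m is in E: swap u and v
    v := s(v)
output u
```

The machine reads one new digit of $\sigma_E$ in each round, so each round costs $O(1)$ operations.

We claim that $(u,v)=(z_j,z_{j+1})$ at the start of round $b_j$. This holds for $j=1$. Suppose it holds for $j$. The swap in round $b_j$ gives $(u,v)=(z_{j+1},z_j)$. Rounds $b_j,\dots,b_{j+1}-1$ contain no other swap and apply $s$ to $v$ exactly $b_{j+1}-b_j$ times. By (2), they end with $(u,v)=(z_{j+1},z_{j+2})$. This proves the claim.

For $n=1$, the output is $z_1\in U_1$. Otherwise $b_j<n\le b_{j+1}$ for some $j$. The last swap then occurs in round $b_j$, so the output is
$$z_{j+1}\in U_{b_{j+1}}\subseteq U_n.$$

Under the effectiveness assumption, the relation $\operatorname{box}(W)\subseteq U_n$ is decidable by (F1). We can then find each $W_j$ by exhaustive search. This makes $E$ decidable and $z_1,z_2$ computable. ∎

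### 3.3 Computing through the chart

A BSS machine usually cannot evaluate a semialgebraic map, since it cannot extract roots. It can still simulate a decision procedure at the value of the map.

**Lemma 7.** Let $M$ be a clocked program with $k$ slots for constants, and let $\varphi:(0,1)^d\to\mathbb R^k$ be semialgebraic. There is a polynomial-time machine that, given $u\in(0,1)^d$ and $x\in\mathbb R^\infty$, decides whether $M(\varphi(u))$ accepts $x$. If $\varphi$ is definable without parameters, this machine can be taken constant-free.

*Proof.* We may assume that $M$ does not divide. To arrange this, represent each number as a pair $(a,b)$ with $b\ne0$, standing for $a/b$. Field operations on pairs need only ring operations and zero tests, and $a/b\ge0$ is equivalent to $ab\ge0$.

For each coordinate $\varphi_r$, fix a description of its graph as a Boolean combination of sign conditions on a finite set
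$$F_r\subseteq\mathbb R[Z_1,\dots,Z_d,Y]\setminus\{0\}.$$
Fix $\Delta\ge2$ with $\Delta\ge\sum_{f\in F_r}\deg_Yf$ for all $r$.

Given $u$, let $p_r(Y)$ be the product of those $f(u,Y)$, $f\in F_r$, that are not the zero polynomial. Then
$$p_r(\varphi_r(u))=0.\tag{3}$$
Indeed, otherwise every $f(u,Y)$ with $f\in F_r$ would have constant sign near $Y=\varphi_r(u)$. The graph of $\varphi_r$ would then contain a vertical segment, which is impossible.

Divide $p_r$ by its leading coefficient and multiply it by a power of $Y$, making it monic of degree exactly $\Delta$. Equation (3) still holds. The machine computes all the $p_r$ from $u$ in $O(1)$ steps.

Let $V$ be the space of polynomials in $Y_1,\dots,Y_k$ of degree less than $\Delta$ in each variable. Its dimension is the constant $\Delta^k$. We represent each number in the computation of $M(\varphi(u))$ by a polynomial $g\in V$ such that the number equals $g(\varphi(u))$.

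- Input entries, $0$ and $1$ are represented by constant polynomials. The $r$th machine constant is represented by $Y_r$.
- Addition and subtraction are performed in $V$.
- A product is reduced modulo the monic polynomials $p_1(Y_1),\dots,p_k(Y_k)$. By (3), this preserves its value at $\varphi(u)$.
- For order tests, note that
$$\{(u,g)\in(0,1)^d\times V:\ g(\varphi(u))\ge0\}$$
is one fixed semialgebraic set. The machine evaluates a fixed quantifier-free formula for it.

Each arithmetic operation or test of $M$ is thus simulated by $O(1)$ operations and tests. The only constants needed are the coefficients of finitely many fixed polynomials. If $\varphi$ is definable without parameters, these coefficients can be taken to be integers. ∎

### 3.4 Proof of Theorem 1

The inclusion $\mathrm P_{\mathbb R}\subseteq\mathrm P_{\mathbb R}/\mathrm{const}$ is immediate. Conversely, let the clocked program $M$ witness $B\in\mathrm P_{\mathbb R}/\mathrm{const}$. Put
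$$G_n=\{c\in\mathbb R^k:\ M(c)\text{ is correct for }B\text{ on }\{1,\dots,n\}\}.$$
These sets are nonempty and decreasing. Each slice of $B$ is decided by some $M(c)$, so it is semialgebraic by (F2). Hence $G_n$ is semialgebraic by (F1) and (F2).

Take $\varphi$ from Lemma 5, and put $U_n=\varphi^{-1}(G_n)$. On an input $x$ of length $n$, use Lemma 6 to produce $u\in U_n$. Then use Lemma 7 to decide whether $M(\varphi(u))$ accepts $x$. The answer is correct because $\varphi(u)\in G_n$. This is a single polynomial-time machine with finitely many constants, so $B\in\mathrm P_{\mathbb R}$.

If $B$ is effective, parameter-free formulas for the $G_n$ can be computed from $n$. The map $\varphi$ is given by one fixed parameter-free formula, so formulas for the $U_n$ can also be computed from $n$. Lemma 6 then uses only computable constants, and Lemma 7 uses none. ∎

## 4. Transfer

Let $\beta_n$ be the formulas defining FEAS. For a clocked program $M$ and integers $1\le a<b$, consider the parameter-free sentence
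$$\theta(M,a,b):\qquad\exists c\ \bigwedge_{a\le n<b}\ \forall x_1\cdots\forall x_n\ \bigl(\mathrm{Acc}_{M,n}(c,x)\leftrightarrow\beta_n(x)\bigr).$$
It says that some choice of constants makes $M$ correct for FEAS on the lengths in $[a,b)$. By (F1), its truth value is computable from $(M,a,b)$ and is the same in all real closed fields. If it is false, it remains false when $b$ increases.

**Proof of Theorem 3.**

(a)⇒(b). Some $M_e(c)$ decides FEAS over $K$. Hence every $\theta(M_e,1,b)$ holds in $K$, and therefore in $\mathbb R$. Thus $\mathrm{FEAS}\in\mathrm P_{\mathbb R}/\mathrm{const}$, and Theorem 1 gives (b).

(b)⇒(c). Let $M(\gamma)$ decide FEAS over $\mathbb R$, with $M$ clocked and $\gamma$ a tuple of computable reals. The field $\mathbb R_c$ of computable reals is real closed [16]. For every $n$, the statement
$$\forall x\ \bigl(\mathrm{Acc}_{M,n}(\gamma,x)\leftrightarrow\beta_n(x)\bigr)$$
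holds in $\mathbb R$. By (F1), it holds in $\mathbb R_c$ and then in every real closed $K\supseteq\mathbb R_c$. So $M(\gamma)$ decides FEAS over $K$, and (F4) gives $\mathrm P_K=\mathrm{NP}_K$.

(c)⇒(d)⇒(a) is immediate. ∎

The proof also shows that $\mathrm P_{\mathbb R}=\mathrm{NP}_{\mathbb R}$ is equivalent to
$$\exists e\ \forall b>1\quad\theta(M_e,1,b).$$
Thus, although it quantifies over arbitrary real constants, it is equivalent to a $\Sigma^0_2$ sentence of arithmetic.

## 5. Intermediate problems

### 5.1 A gap lemma

Let $K$ be real closed, let $A,B\subseteq K^\infty$, and let $D$ be a machine deciding $B$. Let $1=a_0<a_1<\cdots$ be integers, and let $J_i$ be the set of integers in $[a_i,a_{i+1})$. Consider three conditions.

- **(C1)** For every $i$, we have $a_{i+1}\ge2^{a_i}$, and $D$ takes at most $a_{i+1}$ steps on inputs of length less than $a_i$.
- **(C2)** Given $n$, a machine over $K$ can list all $a_i\le n$ in time polynomial in $n$.
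- **(C3)** No polynomial-time machine over $K$ with oracle $A$ is correct for $B$ on infinitely many of the $J_i$.

Call $X\subseteq\mathbb N$ *accessible* if a machine over $K$ decides whether $i\in X$ in time polynomial in $i$. Periodic sets are accessible over every $K$. Over $\mathbb R$, every $X$ is accessible, using $\sigma_X$. Put
$$S_X=\bigcup_{i\in X}J_{2i},\qquad B_X=B|S_X.$$
If (C2) holds and $X$ is accessible, then $n\in S_X$ is decidable in time polynomial in $n$. In particular, $B_X\le_TB$.

**Lemma 8.** Assume (C1)–(C3). For accessible $X$ and $Y$,
$$B_X\le_TA\oplus B_Y\iff X\setminus Y\text{ is finite}.$$

*Proof.* Suppose $X\setminus Y$ is finite. Reject inputs whose length is outside $S_X$. For lengths in $S_X\cap S_Y$, query $B_Y$. For the finitely many remaining lengths, run $D$, which takes bounded time on them by (C1). This is a polynomial-time reduction.

Conversely, let the machine $L$ decide $B_X$ with oracle $A\oplus B_Y$. Let the increasing polynomial $p$ bound its running time and query lengths. We define a machine $L'$ with oracle $A$ only.

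On an input of length $n$, the machine $L'$ finds $j$ with $n\in J_j$. It rejects unless $j=2i$ with $i\ge1$. In that case it simulates $L$ for at most $p(n)$ steps and returns its answer, rejecting if $L$ has not halted. Queries to $A$ go to the oracle. A query $z$ to $B_Y$ is handled as follows.

- If $|z|<a_{2i-1}$, answer it correctly by testing $|z|\in S_Y$ and running $D$ on $z$. By (C1), $D$ takes at most $a_{2i}\le n$ steps.
- If $|z|\ge a_{2i-1}$, answer "no".

The machine $L'$ runs in polynomial time on all inputs.

Now let $i\in X\setminus Y$ be sufficiently large, and let $n\in J_{2i}$. Every query has length at most
$$p(n)\le p(a_{2i+1})<2^{a_{2i+1}}\le a_{2i+2}.$$
Since $i\notin Y$, the set $S_Y$ is disjoint from
$$J_{2i-1}\cup J_{2i}\cup J_{2i+1}=[a_{2i-1},a_{2i+2}).$$
So all the simulated answers are correct. Since $i\in X$, the problems $B_X$ and $B$ agree at the lengths in $J_{2i}$. Hence $L'$ is correct for $B$ on $J_{2i}$.

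By (C3), this happens for only finitely many $i$. Thus $X\setminus Y$ is finite. ∎

### 5.2 Proof of Theorem 2

Assume $\mathrm P_{\mathbb R}\ne\mathrm{NP}_{\mathbb R}$, so that $\mathrm{FEAS}\notin\mathrm P_{\mathbb R}$.

*Claim. For every clocked program $M$ and every $a\ge1$, there is $b>a$ such that $\theta(M,a,b)$ is false.*

Suppose not. Modify $M$ to decide inputs of length less than $a$ by fixed quantifier-free formulas. The modified program witnesses $\mathrm{FEAS}\in\mathrm P_{\mathbb R}/\mathrm{const}$. Theorem 1 gives $\mathrm{FEAS}\in\mathrm P_{\mathbb R}$, a contradiction. This proves the claim.

Let $D$ be the constant-free decider for FEAS from Section 2. Let $T(a)$ be a computable bound on its running time on inputs of length at most $a$. Define $f(a)$ to be the least $b\ge\max(2^a,T(a))$ such that $\theta(M_e,a,b)$ is false for every $e\le a$. By the claim and (F1), $f$ is total and computable.

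Fix a Turing machine that, on input $1^a$, writes $1^{f(a)}$ on an initially empty output tape. Let $h(a)\ge f(a)$ be its exact running time. Set
$$a_0=1,\qquad a_{i+1}=h(a_i).$$

Let $K$ be any real closed field. We check (C1)–(C3) over $K$ for $A=\emptyset$ and $B=\mathrm{FEAS}$.

Condition (C1) holds because $a_{i+1}\ge f(a_i)$.

For (C2), suppose $a_i\le n$ has been found. Simulate the Turing machine on $1^{a_i}$ for at most $n$ steps. This either determines $a_{i+1}$ or shows that $a_{i+1}>n$. At most $n$ such simulations are needed. This is a classical algorithm running in time polynomial in $n$, so a constant-free machine over $K$ can also perform it in polynomial time.

For (C3), consider a machine $M_e(c)$ over $K$. If $i\ge e$, then $e\le a_i$ and $a_{i+1}\ge f(a_i)$. So $\theta(M_e,a_i,a_{i+1})$ is false in $\mathbb R$, and hence in $K$. Thus $M_e(c)$ is not correct on $J_i$ for any $i\ge e$.

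Now let $S=S_{2\mathbb N}$, so that $\mathrm{FEAS}|S=B_{2\mathbb N}$. The set $S$ does not depend on $K$. The algorithm for (C2) shows that $\{1^n:n\in S\}\in\mathrm P$. Together with (F4), this proves property 1.

Lemma 8 with $X=2\mathbb N$ and $Y=\emptyset$ gives $B_{2\mathbb N}\notin\mathrm P_K$. This is property 2.

Lemma 8 with $X=\mathbb N$ and $Y=2\mathbb N$ gives $B_{\mathbb N}\not\le_TB_{2\mathbb N}$. Since $B_{\mathbb N}\le_T\mathrm{FEAS}$, it follows that $\mathrm{FEAS}\not\le_TB_{2\mathbb N}$. This is property 3. ∎

By Theorem 3, if $K\supseteq\mathbb R_c$ is real closed and $\mathrm P_K\ne\mathrm{NP}_K$, then $\mathrm P_{\mathbb R}\ne\mathrm{NP}_{\mathbb R}$. So Ladner's theorem holds over every such $K$.

## 6. Density

Let $\mathbb N_+=\{1,2,\dots\}$, and identify its subsets with points of Cantor space. We use two classical results.

**Lusin–Sierpiński theorem** [9, Theorem 21.6]. Every analytic subset of a Polish space has the Baire property. This applies in particular to the projection of a Borel subset of a product of two Polish spaces.

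**Jalali-Naini–Talagrand theorem** ([18]; see also [1, §4.1], in the dual language of filters). Let $\mathcal I$ be a family of subsets of $\mathbb N_+$ that is closed under subsets and finite unions, contains all finite sets, and does not contain $\mathbb N_+$. If $\mathcal I$ has the Baire property, then there are integers $1=m_0<m_1<\cdots$ such that no member of $\mathcal I$ includes infinitely many of the intervals $[m_j,m_{j+1})$.

**Proof of Theorem 4.** Let $D$ decide $B$ in bounded time. Since $A\le_TB$, the problem $A$ is also decidable in bounded time. Both problems therefore have semialgebraic slices. Define
$$\mathcal I=\{S\subseteq\mathbb N_+:\ \text{some polynomial-time machine with oracle }A\text{ is correct for }B\text{ on }S\}.$$

This family is closed under subsets. It contains the finite sets, by use of $D$. It is closed under finite unions: given machines for $S$ and $S'$, use $\sigma_S$ to test whether the input length is in $S$, and run the first or second machine accordingly. Finally, $\mathbb N_+\notin\mathcal I$ because $B\not\le_TA$.

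For a clocked oracle program $M$ with $k$ slots for constants, let $H_{M,n}\subseteq\mathbb R^k$ be the set of $c$ such that $M(c)$, with oracle $A$, is correct for $B$ at length $n$. By (F1) and (F2), this set is semialgebraic. Hence
$$\bigcap_{n\ge1}\{(S,c):\ n\notin S\ \text{ or }\ c\in H_{M,n}\}$$
is a Borel subset of $\{0,1\}^{\mathbb N_+}\times\mathbb R^k$. The family $\mathcal I$ is the union, over the countably many $M$, of the projections of these sets. It therefore has the Baire property.

Take $(m_j)$ from the Jalali-Naini–Talagrand theorem. Choose a subsequence $(a_i)$, with $a_0=1$, that grows fast enough for (C1). Condition (C2) holds because the set of all $a_i$ can be stored in a real constant.

If a polynomial-time machine with oracle $A$ were correct for $B$ on infinitely many $J_i$, their union would belong to $\mathcal I$. That union includes infinitely many intervals $[m_j,m_{j+1})$, a contradiction. So (C3) holds.

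Put $C_X=A\oplus B_X$. Every $X$ is accessible over $\mathbb R$, so $A\le_TC_X\le_TB$. Lemma 8 shows that $C_X\le_TC_Y$ exactly when $X\setminus Y$ is finite. If $A,B\in\mathrm{NP}_{\mathbb R}$, then $C_X\in\mathrm{NP}_{\mathbb R}$, because $n\in S_X$ can be tested in time polynomial in $n$. ∎

If $X$ is infinite and has infinite complement, then
$$A\le_TC_\emptyset<_TC_X<_TC_{\mathbb N}\le_TB.$$
An almost disjoint family of continuum many infinite sets gives the incomparable degrees mentioned after Theorem 4. Taking $A=\emptyset$ and $B=\mathrm{FEAS}$ gives a second proof that intermediate problems exist if $\mathrm P_{\mathbb R}\ne\mathrm{NP}_{\mathbb R}$. Unlike Theorem 2, this proof does not provide a constant-free verifier.

## 7. Limits of the results

Theorem 1 needs constants that work for all lengths up to $n$, not only for length $n$. For example, take algebraically independent reals $t_1,t_2,\dots$ and the problem $\{x:x_1=t_{|x|}\}$. One constant suffices at each length. But the problem is not in $\mathrm P_{\mathbb R}$, since by (F2) all the $t_n$ would then be algebraic over one finitely generated field.

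Theorem 1 also fails relative to an oracle, which is why Theorem 4 needs a separate argument.

**Proposition 9.** There is an oracle $O$ with semialgebraic slices such that $\mathrm P^O_{\mathbb R}/\mathrm{const}\ne\mathrm P^O_{\mathbb R}$.

*Proof.* Every Boolean language in $\mathrm P_{\mathbb R}$ lies in $\mathrm{PSPACE}/\mathrm{poly}$ [7]. By counting, there is therefore a Boolean language $H\notin\mathrm P_{\mathbb R}$. Put
$$O=\{(a,b,x):\ x\in H,\ a^4+b^4=1,\ 0<a<1/|x|\}.$$
Its slices are semialgebraic. If $a^4+b^4=1$ and $0<a<1/n$, the single query $(a,b,x)$ decides whether $x\in H$ for all $|x|\le n$. Thus $H\in\mathrm P^O_{\mathbb R}/\mathrm{const}$.

Suppose a polynomial-time machine with constants $c$ decides $H$ with oracle $O$. We may assume that it first rejects all non-Boolean inputs. Every query then has entries in $\mathbb Q(c)$.

By Faltings's theorem, a curve of genus at least two has only finitely many points over a finitely generated field of characteristic zero [8, Ch. VI]. The curve $a^4+b^4=1$ has genus three. Each of its points with $a>0$ occurs in only finitely many elements of $O$. So only finitely many elements of $O$ have entries in $\mathbb Q(c)$. Replacing the oracle by this finite table gives $H\in\mathrm P_{\mathbb R}$, a contradiction. ∎

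Finally, we do not settle the transfer question for all real closed fields. By Theorem 3, the remaining case is whether $\mathrm P_{\mathbb R}=\mathrm{NP}_{\mathbb R}$ implies $\mathrm P_K=\mathrm{NP}_K$ when $K$ does not contain the computable reals, for example when $K$ is the field of real algebraic numbers.
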